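\documentclass{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}
\newtheorem{ex}[lem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\lf}{\mathfrak{l}}
\newcommand{\Sf}{\mathfrak{s}}
\newcommand{\zf}{\mathfrak{z}}
\newcommand{\hf}{\mathfrak{h}}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Codimensions of finite dimensional Lie algebras]
{Codimensions of finite dimensional Lie algebras: recurrences with polynomial coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
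We prove that the codimension sequence of a finite dimensional complex Lie algebra satisfies a linear recurrence with polynomial coefficients. The same holds for every algebra in the variety that it generates, and for every finite dimensional representation. Neither hypothesis can be dropped: the statement fails for a nonassociative algebra of dimension $11$, and for the Lie algebra of vector fields on a curve.
\end{abstract}

\maketitle

\section{Introduction}

In 1972, Regev \cite{Reg} attached to an algebra $A$ its sequence of codimensions $c_n(A)$, which counts the independent multilinear operations of degree $n$ obtained from the product of $A$. The associative case is well understood, see \cite{GZ}. Belov \cite{Bel1} proved that relatively free associative algebras have rational Hilbert series, and Berele and Regev \cite{Ber}, \cite{BR} deduced precise asymptotics of the codimensions. Belov's theorem also implies that the codimensions of a finite dimensional associative algebra are \textit{P-recursive}, i.e. satisfy a linear recurrence whose coefficients are polynomials in $n$. For the more general question of differential equations satisfied by codimension series, see \cite{KP}.

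Less is known for Lie algebras. The codimensions have been computed in particular cases, such as $\mathfrak{sl}_2$ \cite{Dre}. For an arbitrary finite dimensional Lie algebra, Iltyakov \cite{Ilt} solved the finite basis problem, and Zaicev \cite{Zai} proved that $\sqrt[n]{c_n}$ tends to an integer. To our knowledge, it has remained open whether the sequence is P-recursive. Theorem \ref{Lie}, our main result, gives an affirmative answer.

The proof rests on the notion of a \textit{system} of invariant forms. Systems include the ideals of identities, and are stable under contraction of a reductive Lie algebra to a subalgebra. Theorem \ref{Sys} states that every system has a D-finite generating series. Two of the tools come from associative theory: Razmyslov's polynomials absorbing traces \cite{Raz}, and the Artin--Rees lemma, whose use in this subject goes back to Belov \cite{Bel2}. They do not apply directly, because a substitution may move an argument from the Levi factor into the radical, and because the centre of the Levi factor acts trivially on that factor. These two difficulties are treated in Lemma \ref{mark} and Proposition \ref{cond}.

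Section \ref{counter} shows the limits of the result. Theorem \ref{eleven} gives a finite dimensional algebra whose codimensions are not P-recursive, and Proposition \ref{witt} treats vector fields on curves.

\section{Preliminary}

This section fixes the terminology and lists the classical results that we use. The ground field is $\C$.

\subsection{Codimensions and D-finite series}
\hfill

\noindent\textbf{Codimensions.}
For an algebra $A$, let $c_n(A)$ be the dimension of the space of maps $A^{n}\to A$ given by multilinear nonassociative polynomials. For a representation $\rho$ of a Lie algebra, let $c_n(\rho)$ be the dimension of the span of the maps $(b_1,\dots,b_n)\mapsto\rho(b_{\sigma(1)})\cdots\rho(b_{\sigma(n)})$, $\sigma\in S_n$.

\medskip
\noindent\textbf{D-finite series.}
A power series in $t_1,\dots,t_k$ is \textit{D-finite} if its partial derivatives of all orders span a finite dimensional space over $\C(t_1,\dots,t_k)$. A series in one variable is D-finite if and only if its coefficients are P-recursive \cite{Sta}. Rational series are D-finite. D-finite series are stable under sums, products, coefficientwise (Hadamard) products, and substitution of polynomials without constant term \cite{Lip1}, \cite{Lip2}.

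\subsection{Families of multilinear forms}\label{fam}
Let $B_1,\dots,B_k$ and $Z_1,\dots,Z_m$ be finite dimensional spaces. A \textit{coloured set} is a finite set $I$ with a map $I\to\{1,\dots,k\}$. We consider multilinear forms
$$
f(b;z)=f\big((b_i)_{i\in I};z_1,\dots,z_m\big),
$$
where $b_i\in B_j$ if $i$ has colour $j$, and $z_l\in Z_l$. A \textit{family} $N$ assigns to each $I$ a space $N(I)$ of such forms, compatibly with the bijections preserving colours. Its generating series is
$$
G_N(t_1,\dots,t_k)=\sum\dim N(I_{n_1,\dots,n_k})\;t_1^{n_1}\cdots t_k^{n_k},
$$
where $I_{n_1,\dots,n_k}$ has $n_j$ elements of colour $j$.

Fix $d\geq\max_j\dim B_j$ and take $D=kd$ vector variables, $d$ of each colour. Replacing the arguments $b_i$ of the forms in $N$ by these variables in all possible ways, with repetitions allowed, we obtain polynomial functions. Their span $\Nc$ is the \textit{polynomial model} of $N$. It is graded by the degrees in the $D$ variables.

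\begin{lem}\label{schur}
If the Hilbert series of $\Nc$ is rational, then $G_N$ is D-finite.
\end{lem}

\begin{proof}
Let $\mu_\lambda$ be the multiplicity in $N$ of the irreducible representation of $S_{n_1}\times\dots\times S_{n_k}$ indexed by $\lambda=(\lambda^1,\dots,\lambda^k)$. By Schur--Weyl duality, only partitions with at most $d$ rows occur, and the Hilbert series is
$$
H=\sum_\lambda\mu_\lambda\prod_j s_{\lambda^j}(t_{j1},\dots,t_{jd}).
$$
The series $H'=\prod_j(1-t_{j1}-\dots-t_{jd})^{-1}$ has the same expansion with $\mu_\lambda$ replaced by the dimension of the representation. Put $\Delta=\prod_j\prod_{a<a'}(t_{ja}-t_{ja'})$. Take the Hadamard product of $\Delta H$ and $\Delta H'$, and set $t_{ja}=t_j$. By the bialternant formula for Schur polynomials, the result is $(d!)^k(t_1\cdots t_k)^{d(d-1)/2}G_N$.
\end{proof}

\subsection{Classical results}
\hfill

\noindent\textbf{Invariants} (Hilbert, see \cite{PV}).
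Let a reductive group $G$ act rationally on a finitely generated commutative algebra $R$, and compatibly on a finite $R$-module $M$. Then $R^G$ is finitely generated and $M^G$ is a finite $R^G$-module. Let $Y$ be a $G$-module. If $0$ lies in the orbit closure of every common zero of a set of homogeneous invariants of positive degree, then $\C[Y]^G$ is finite over the algebra they generate, and this algebra is finitely generated.

\medskip
\noindent\textbf{Maximal subalgebras} (Morozov, Dynkin, see \cite[Ch.~6]{GOV}).
A maximal subalgebra of a semisimple Lie algebra is parabolic or semisimple. There are finitely many of them up to inner automorphisms.

\medskip
\noindent\textbf{Orders of vanishing} (\cite{EH}, \cite{ELS}).
Let $\af$ be the ideal of a closed algebraic subset of $\C^h$. A polynomial vanishing to order at least $he$ at every point of this subset belongs to $\af^e$.

\medskip
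\noindent\textbf{Central polynomials} (Razmyslov \cite{Raz}).
For each $e\geq1$ there is a multilinear associative polynomial $\Phi(a_1,\dots,a_{e^2};a')$, alternating in the $a_i$, whose values on $e\times e$ matrices are scalar and not all zero. Alternation gives
\begin{equation}\label{absorb}
e\tr(u)\,\Phi(a_1,\dots,a_{e^2};a')=\sum_i\Phi(a_1,\dots,ua_i,\dots,a_{e^2};a').
\end{equation}

\section{Geometric construction}\label{geom}

We now introduce systems, and three operations which decompose a system into simpler ones.

\subsection{Systems of invariant forms}
Consider the following data:
\begin{itemize}
\item a reductive Lie algebra $\lf=\Sf\oplus\zf$, with $\Sf$ semisimple and $\zf$ central;
\item finite dimensional semisimple $\lf$-modules $Q,Z_1,\dots,Z_m$;
\item ideals $B_1,\dots,B_k$ of the Lie algebra $B=\lf\ltimes Q$, where $[Q,Q]=0$, such that $B_j=(B_j\cap\Sf)\oplus(B_j\cap\zf)\oplus(B_j\cap Q)$.
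\end{itemize}
The algebra $B$ acts on the $Z_l$ through its quotient $\lf$.

\begin{defn}
A \textit{system} is a family $N$ of forms on these spaces satisfying the following conditions.
\begin{enumerate}
\item[(S0)] If $f\in N(I)$ and $j\notin I$ is a new element of any colour, then the forms obtained from $f$ by replacing one $b_i$ by $[b_j,b_i]$, or one $z_l$ by $b_jz_l$, belong to $N(I\sqcup\{j\})$.
\item[(S1)] There is $r$ such that all forms in $N$ vanish when more than $r$ of the $b_i$ lie in $Q$.
\item[(S2)] For every $f$ in $N$ and $v\in\Sf\oplus Q$,
$$
\sum_if(\dots,[v,b_i],\dots;z)+\sum_lf(b;\dots,vz_l,\dots)=0.
$$
\item[(S3)] Every $f$ in $N$ vanishes when one of the $b_i$ is an element of $\lf$ which commutes with all the $b_j$ and kills all the $z_l$.
\end{enumerate}
The \textit{size} of the system is $\dim\Sf$.
\end{defn}

Conditions (S1)--(S3) pass to subfamilies. A subfamily satisfying (S0) is therefore a system, and we call it a subsystem.

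\begin{ex}\label{ident}
Let $V$ be finite dimensional, and take $k=1$, $Q=0$, $B_1=\lf=\gl(V)$.

(a) Let $L$ be any Lie algebra and $Z_1=\lf^*$. For $|I|\geq2$, let $N_L(I)$ consist of the forms $\langle z_1,w(b)\rangle$, where $w$ is a multilinear Lie polynomial which is an identity of $L$. Put $N_L(I)=0$ for $|I|<2$. This is a system. Indeed, identities are stable under substitutions and brackets, the forms are invariant, and a Lie monomial of degree at least $2$ vanishes if one argument commutes with the others.

(b) Let $\rho$ be a representation of a Lie algebra, $Z_1=V^*$ and $Z_2=V$. Consider the forms $\langle z_1,w(b)z_2\rangle$, where $w$ is a multilinear associative polynomial vanishing on the image of $\rho$. They constitute a system $N_\rho$. For (S3), move the commuting argument to the right in every monomial.
\end{ex}

\subsection{Contraction to a subalgebra}
Let $\hf$ be a proper subalgebra of $\Sf$ which is reductive in $\Sf$, and put $B^\circ=\hf\oplus\zf\oplus Q$. We say that a form has \textit{order at least $\nu$ along} $\hf$ if it vanishes whenever fewer than $\nu$ of the $b_i$ lie outside $B^\circ$. Since $B^\circ$ is a subalgebra, the forms of $N$ with this property constitute a subsystem $N^\nu$.

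\begin{lem}\label{contr}
The quotient $N^\nu/N^{\nu+1}$ is isomorphic to a system of smaller size.
\end{lem}

\begin{proof}
Put
$$
\bar\lf=\hf\oplus\zf,\qquad\bar Q=Q\oplus\Sf/\hf,\qquad\bar B=\bar\lf\ltimes\bar Q=B^\circ\oplus B/B^\circ .
$$
The $\bar\lf$-modules $\bar Q$ and $Z_l$ are semisimple, and $\bar B_j=(B_j\cap B^\circ)\oplus(B_j+B^\circ)/B^\circ$ is an ideal of the required form.

For $f\in N^\nu(I)$, define $\bar f$ on arguments lying in $B^\circ$ or in $B/B^\circ$ as follows. If exactly $\nu$ of them are taken in $B/B^\circ$, evaluate $f$ on representatives; the result does not depend on their choice. Otherwise $\bar f$ is zero. The kernel of $f\mapsto\bar f$ is $N^{\nu+1}$. Let us check that the image is a system.

(S0) The map $f\mapsto\bar f$ commutes with the substitutions. This is clear unless two arguments from $B/B^\circ$ are bracketed together, or one of them acts on some $z_l$. In these cases $f$ receives fewer than $\nu$ arguments outside $B^\circ$ and gives zero, in agreement with the structure of $\bar B$.

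(S1) holds with the bound $r+\nu$.

(S2) For $v\in[\hf,\hf]\oplus Q$, apply (S2) to $f$ and to representatives. For the class of $v\in\Sf$ in $\Sf/\hf$, only the case where $\nu-1$ arguments are taken in $B/B^\circ$ needs proof. In the relation (S2) for $f$ and $v$, the terms where $v$ acts on some $z_l$, or on one of these $\nu-1$ arguments, vanish. The remaining terms give the relation for $\bar f$.

(S3) If $t\in\bar\lf$ commutes with an argument, it commutes with its components in $B^\circ$ and $B/B^\circ$. Choose representatives by $\bar\lf$-equivariant sections of the maps $B_j\to(B_j+B^\circ)/B^\circ$. They commute with $t$, so (S3) for $f$ applies.
\end{proof}

\begin{ex}
For $B=\mathfrak{sl}_2$ and $\hf$ a Cartan subalgebra, $\bar B$ is the solvable algebra in which $\hf$ acts on two commuting root lines. The new systems have size $0$.
\end{ex}

\subsection{Marking an argument}
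A system is \textit{marked} if every simple ideal of $\Sf$ occurs among the modules $Z_l$. The next lemma produces such modules, at the cost of additional colours.

\begin{lem}\label{mark}
Let $N$ be a system and $\Sf_0$ a simple ideal of $\Sf$. Then
$$
G_N=G_{N^-}+\sum_{j\,:\,\Sf_0\subset B_j}t_j\,G_{N_j}(t_1,\dots,t_j,t_j,\dots,t_k),
$$
where $N^-$ is a system of smaller size, and each $N_j$ is a system with $k+1$ colours, the same $\lf$ and $Q$, and the modules $Z_1,\dots,Z_m,\Sf_0$.
\end{lem}

\begin{proof}
Let $B^-$ be the kernel of the projection $B\to\Sf_0$, and $B_j^-=B_j\cap B^-$. These are ideals of $B$. The quotient $B_j/B_j^-$ is $\Sf_0$ if $\Sf_0\subset B_j$, and zero otherwise. Restricting all arguments $b_i$ to the $B_j^-$ gives a system $N^-$ for the algebra $B^-$.

Suppose $\Sf_0\subset B_j$, and use the $k+1$ ideals
$$
B_1^-,\dots,B_j^-,\;B_j,\dots,B_k .
$$
Start with the forms of $N$ having one additional argument $z\in B_j$, and restrict the other arguments to these ideals. Let $N_j$ consist of those restrictions which vanish identically for $z\in B_j^-$. We regard $z$ as an element of $Z_{m+1}=B_j/B_j^-=\Sf_0$. Since $B_j^-$ is an ideal, the vanishing condition is preserved by all substitutions, including $z\mapsto[b,z]$. This gives (S0). Conditions (S1)--(S3) follow from those for $N$, taking the representative of $z$ in $\Sf_0$.

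Now order a coloured set by increasing colour, and restrict the arguments to $B^-$ one at a time. This gives a chain of surjections from $N(I)$ to $N^-(I)$. Consider the step concerning an argument of colour $j$, preceded by $p$ and followed by $p'$ arguments of that colour. Its kernel is zero if $\Sf_0\not\subset B_j$. Otherwise it is the component of $N_j$ with $p$ arguments in $B_j^-$ and $p'$ in $B_j$. Summing the dimensions gives the formula.
\end{proof}

\subsection{Separation of weights}
A system is \textit{homogeneous} if $\zf$ acts on each $Z_l$ by a single character $\psi_l$, and if there is a list $\chi_1,\dots,\chi_r\in\zf^*$ with the following property. When each $b_i$ is taken in $\lf$ or in a weight space of $\zf$ in $Q$, the forms vanish unless the weights of the arguments taken in $Q$ are exactly $\chi_1,\dots,\chi_r$, with multiplicities.

\begin{lem}\label{homog}
The series of a marked system is a finite sum of series of marked homogeneous systems of the same size.
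\end{lem}

\begin{proof}
Decompose the forms according to the weights of the $z_l$ and the list of weights of the arguments in $Q$. By (S1) there are finitely many components. The projections commute with substitutions. They preserve (S1) and (S3), and also (S2), as one sees by taking $v$ in $\Sf$ or in a weight space of $Q$. Number the components. The $a$-th components of those forms whose earlier components vanish constitute a homogeneous system. It is marked, because $\zf$ acts trivially on the simple ideals. These systems are the successive quotients of a filtration of $N$.
\end{proof}

\section{Algebraic construction}\label{alg}

We show here that the forms of high order in a marked homogeneous system make up a finite module over a commutative ring, and we deduce the main result.

\subsection{The ring of scalars}
Let $N$ be marked and homogeneous, with polynomial model $\Nc$. Write the $D$ vector variables as
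$$
b_i=y_i+q_i,\qquad y_i=s_i+w_i,\qquad s_i\in\Sf,\quad w_i\in\zf,\quad q_i\in Q,
$$
each $b_i$ ranging over the ideal of its colour. Let $Y$ be the space of the tuples $s=(s_i)$, and $G$ the simply connected group of $\Sf$. We introduce three graded algebras:
\begin{itemize}
\item $T\subset\C[Y]^G$ is generated by the traces, on each simple ideal of $\Sf$, of the words in the $\ad s_i$;
\item $K'$ is generated by the linear functions $\chi_a(w_i)$ and $\psi_l(w_i)$;
\item $K\subset K'$ is generated by the $\psi_l(w_i)$ and the power sums
$$
\pi_p=\sum_{a=1}^rp\big(\chi_a(w_1),\dots,\chi_a(w_D)\big),
$$
where $p$ runs over the nonconstant monomials in $D$ variables.
\end{itemize}
Let $P$ be the space of functions which are polynomial of degree $r$ in $(q_i)$ and multilinear in $(z_l)$. It is a finite dimensional $G$-module. Put
$$
S=T\otimes K,\qquad M=(\C[Y]\otimes P)^G\otimes K'.
$$

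\begin{lem}\label{finite}
The algebra $S$ is finitely generated, $M$ is a finite $S$-module, and $\Nc\subset M$.
\end{lem}

\begin{proof}
If all the traces of nonempty words vanish at $s$, the $\ad s_i$ generate a nilpotent associative algebra. The $s_i$ then lie in the nilradical of a Borel subalgebra, so $0\in\overline{Gs}$. Hence $T$ is finitely generated, and $(\C[Y]\otimes P)^G$ is finite over $T$.

The symmetric polynomials in $r$ vector variables are spanned by products of at most $r$ power sums, by inclusion-exclusion on monomial symmetric functions. The algebra of all polynomials is finite over them. Thus $K$ is finitely generated and $K'$ is finite over $K$.

By (S2), the elements of $\Nc$ are $G$-invariant. By homogeneity and (S3), the forms of $N$ vanish as soon as one argument is an element of $\zf$ killed by all the $\chi_a$ and $\psi_l$. The elements of $\Nc$ therefore depend on the $w_i$ only through the generators of $K'$.
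\end{proof}

\subsection{Multiplication by scalars}
We do not claim that $\Nc$ is stable under $S$. The following weaker statement is enough.

\begin{prop}\label{cond}
If the components of $s^\circ\in Y$ generate the Lie algebra $\Sf$, there is $g\in T$ such that $g(s^\circ)\neq0$ and $gS\Nc\subset\Nc$.
\end{prop}

\begin{proof}
Let $u$ be a noncommutative polynomial in $D$ variables. By (S0), the space $\Nc$ is stable under the substitutions $z_l\mapsto u(y)z_l$, and under the derivation $\delta_u$ along the vector field
$$
b\longmapsto\big(u(\ad b)b_1,\dots,u(\ad b)b_D\big).
$$

Step 1: traces. Let $\Sf_0$ be a simple ideal. By Burnside's theorem, the words in the $\ad s_i^\circ$ span $\End(\Sf_0)$. Hence some value of the central polynomial $\Phi$ on words in the $\ad s_i$, acting on $\Sf_0$, is a scalar function $\gamma_0$ with $\gamma_0(s^\circ)\neq0$. Taking the trace shows that $\gamma_0\in T$. By \eqref{absorb}, the product of $\gamma_0$ with any polynomial in the traces on $\Sf_0$ is again of the form $u(\ad s)|_{\Sf_0}$. Since $\Sf_0$ is one of the $Z_l$, multiplication by this product preserves $\Nc$. The product $\gamma$ of the $\gamma_0$ over all simple ideals satisfies
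$$
\gamma(s^\circ)\neq0,\qquad\gamma T\Nc\subset\Nc .
$$
Consequently the operations above may be used for polynomials $u$ with coefficients in $T$, provided that the result is multiplied by $\gamma$.

Step 2: the central components. Choose Lie monomials $e_a$ of degree at least $2$ whose values at $s^\circ$ form a basis of $\Sf$. Note that $e_a(y)=e_a(s)$. Let $c\in T$ be the Gram determinant of the $e_a(s)$ for the Killing form, so that $c(s^\circ)\neq0$. Cramer's rule gives
\begin{equation}\label{cramer}
c\,s_i=\sum_ac_{ia}\,e_a(y),\qquad c_{ia}\in T .
\end{equation}
Let $V=Q\oplus Z_1\oplus\dots\oplus Z_m$. Denote by $U$ and $U_0$ the unital algebras of $\End(V)$-valued functions generated by the $y_i$ and by the $s_i$, respectively. The module $TU_0$ lies in $(\C[Y]\otimes\End V)^G$, so it is finite over $T$. It is thus spanned by words of length at most some $\beta$, and \eqref{cramer} gives $c^\beta U_0\subset TU$.

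Each $w_i$ commutes with $U_0$, so
$$
w_i\,u_0u=u_0\,(y_iu)-(u_0s_i)\,u\qquad(u_0\in U_0,\ u\in U).
$$
By induction, every monomial $p(w)$ belongs to $U_0U$. Hence there is a noncommutative polynomial $u_p$ with coefficients in $T$ such that
\begin{equation}\label{up}
u_p(y)=c^\beta p(w)\quad\text{on }V,
\end{equation}
where $\beta$ does not depend on $p$. Substituting in $z_l$, we see that multiplication by $\gamma c^\beta p(\psi_l(w_1),\dots,\psi_l(w_D))$ preserves $\Nc$.

Step 3: power sums. Fix $j$ and put $\zeta(b)=c\,b_j-\sum_ac_{ja}e_a(b)$. By \eqref{cramer}, $\zeta(b)=c\,w_j+v_0$ with $v_0\in Q$. Therefore
$$
[\zeta(b),b_i]=c\,w_jq_i+[v_0,y_i]\in Q .
$$
Let $u=u_p\zeta$, where $\zeta$ is expanded as a noncommutative polynomial. On $Q$ the operator $\ad b_i$ acts as $y_i$, so \eqref{up} gives
$$
u(\ad b)b_i=c^{\beta+1}p(w)w_j\,q_i+[v,b_i],\qquad v=c^\beta p(w)v_0\in Q .
$$
The vector $v$ does not depend on $i$. By (S2), the second term does not contribute to $\delta_uF$ for $F\in\Nc$. By Euler's identity on each weight space of $Q$, the first term gives
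$$
\delta_uF=c^{\beta+1}\pi_{p'}F,
$$
where $p'$ is the product of $p$ and the $j$-th variable.

Put $g_0=\gamma c^{\beta+1}$. We have shown that $\Nc$ is stable under multiplication by $g_0\varphi$ whenever $\varphi$ is an element of $T$, a power sum, or a monomial in $\psi_l(w_1),\dots,\psi_l(w_D)$ for one $l$. As seen in the proof of Lemma \ref{finite}, $S$ is spanned by products of $r+m+1$ such elements. We may take $g=g_0^{\,r+m+1}$.
\end{proof}

\subsection{Forms of high order}
Choose representatives of the conjugacy classes of maximal subalgebras of $\Sf$, and replace each parabolic one by a Levi subalgebra. We obtain proper subalgebras $\hf_1,\dots,\hf_\ell$, reductive in $\Sf$. The list is empty if $\Sf=0$.

\begin{prop}\label{high}
For $\nu$ large, the subsystem $N'$ of the forms of $N$ having order at least $\nu$ along all the $\hf_a$ has a D-finite generating series.
\end{prop}

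\begin{proof}
If $\Sf=0$, Proposition \ref{cond} says that $\Nc$ is an $S$-submodule of $M$. Its Hilbert series is then rational and Lemma \ref{schur} applies. Assume $\Sf\neq0$.

Let $Y_a\subset Y$ be the subspace of tuples with all components in $\hf_a$. Let $M_\nu\subset M$ be the graded $S$-submodule of functions vanishing to order at least $\nu$, in the variables $s$, along all the $Y_a$. The polynomial model of $N'$ is $\Nc\cap M_\nu$. It is enough to prove that
\begin{equation}\label{goal}
\Nc\cap M_\nu=S\Nc\cap M_\nu
\end{equation}
for $\nu$ large. Indeed, the right-hand side is a finite graded $S$-module, so it has a rational Hilbert series.

Consider the ideal $J=\{g\in T:\ gS\Nc\subset\Nc\}$. By the Artin--Rees lemma, there is $\kappa$ such that
$$
J^\kappa M\cap S\Nc\subset JS\Nc\subset\Nc .
$$
So \eqref{goal} will follow from $M_\nu\subset J^\kappa M$.

Let $\af\subset\C[Y]$ be the ideal of the closure of $\bigcup_aGY_a$. If $s$ is a common zero of $J$, then by Proposition \ref{cond} its components lie in a maximal subalgebra. When this subalgebra is parabolic, a one-parameter subgroup contracts it onto a Levi subalgebra. In all cases $\overline{Gs}$ meets some $Y_a$, so $\af^G$ vanishes at $s$. By the Nullstellensatz and averaging over $G$, there is $\kappa'$ with
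$$
(\af^G)^{\kappa'}\subset J^\kappa\,\C[Y]^G .
$$
The algebra $\bigoplus_e(\af^e)^G$ is finitely generated, and $\bigoplus_e(\af^e\otimes P)^G$ is a finite module over it. The generators of positive degree of this algebra lie in $\af^G$. For $e$ large we thus have
$$
(\af^e\otimes P)^G\subset(\af^G)^{\kappa'}\,(\C[Y]\otimes P)^G .
$$
Finally, an element of $M_\nu$ is $G$-invariant, so it vanishes to order at least $\nu$ on the whole zero set of $\af$. For $\nu$ large it belongs to $(\af^e\otimes P)^G\otimes K'$, hence to $J^\kappa M$.
\end{proof}

\subsection{Main result}

\begin{thm}\label{Sys}
The generating series of every system is D-finite.
\end{thm}

\begin{proof}
We argue by induction on the size, the other data being arbitrary. Applying Lemma \ref{mark} to each simple ideal in turn, we reduce to marked systems. By Lemma \ref{homog} we may assume that $N$ is also homogeneous. Let $N'$ be as in Proposition \ref{high}. We pass from $N$ to $N'$ in finitely many steps, each raising by one the required order along one $\hf_a$; in size $0$ no step is needed. By Lemma \ref{contr}, the quotient at each step is a system of smaller size. Hence $G_N-G_{N'}$ is D-finite, and so is $G_N$.
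\end{proof}

\begin{thm}\label{Lie}
(i) Let $L$ be a finite dimensional Lie algebra or, more generally, a Lie algebra satisfying all the identities of a finite dimensional one. Then the sequence $c_n(L)$ is P-recursive.

(ii) For every finite dimensional representation $\rho$ of a Lie algebra, the sequence $c_n(\rho)$ is P-recursive.
\end{thm}

\begin{proof}
(i) By Ado's theorem, $L$ satisfies the identities of some $\gl(V)$. Consider the systems of Example \ref{ident}(a) attached to $L$ and to the zero algebra. For $|I|=n\geq2$,
$$
c_n(L)=\dim N_0(I)-\dim N_L(I),
$$
and Theorem \ref{Sys} applies.

(ii) Use Example \ref{ident}(b) in the same way, with $V$ the space of $\rho$.
\end{proof}

\begin{rem}
Codimensions do not change under extension of scalars, and a finite dimensional algebra is defined over a finitely generated field. So Theorem \ref{Lie} holds for finite dimensional Lie algebras over any field of characteristic zero. On the other hand, Lemma \ref{mark} does not respect the action of the symmetric group, and we make no claim about the Hilbert series of the relatively free Lie algebras.
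\end{rem}

\section{Two counterexamples}\label{counter}

\subsection{A finite dimensional algebra}
Belov, Borisenko and Latyshev \cite{BBL} used Diophantine equations to build representable algebras with transcendental Hilbert series. We adapt this idea to algebras satisfying $x(yz)=0$, the class in which L'vov \cite{Lvo} found finite dimensional algebras with no finite basis of identities.

Let $A$ have as a basis four \textit{letters} $\alpha,a,b,\omega$ and seven \textit{states} $u,p_0,p_1,p_2,r_0,r_1,z$. The nonzero products of basis elements are
$$
\left\{
\begin{array}{lll}
u\alpha=p_0,& &\\[3pt]
p_0a=p_0+p_1,& p_1a=p_1+p_2,& p_2a=p_2,\\[3pt]
p_0b=r_0,& p_2b=-r_1,&\\[3pt]
r_0b=r_0+r_1,& r_1b=r_1,& r_1\omega=z .
\end{array}
\right.
$$
With left-normed products, one has
\begin{equation}\label{word}
u\,\alpha\,a^i\,b^{j+1}=r_0+\Big(j-\binom i2\Big)r_1 .
\end{equation}

\begin{thm}\label{eleven}
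For $n\geq5$,
$$
c_n(A)=n(n-1)(n-2)\big(2^{n-3}-n+3\big)-\varepsilon_n ,
$$
where $\varepsilon_n=0$ unless $n=\binom k2+4$ for some $k$, and $\varepsilon_n>0$ if $n=\binom k2+4$ with $k\geq4$. In particular, $c_n(A)$ is not P-recursive.
\end{thm}

\begin{proof}
A nonzero product of $n$ basis elements is left-normed, and consists of a state followed by a word $\alpha^{\epsilon}a^ib^j\omega^{\epsilon'}$ with $\epsilon,\epsilon'\in\{0,1\}$. Assign basis elements to the $n$ variables. At most one such word can be formed from them, and all the orderings of the variables which spell it give the same value. Hence $c_n(A)$ is the dimension of the span of the indicator functions of these sets of orderings, over all assignments giving a nonzero value.

This span is a direct sum of $n$ isomorphic spaces, according to the variable which receives the state. Put $m=n-1$ and let $\tau\in S_m$ list the other variables. Write $\tau[k]=\{\tau(1),\dots,\tau(k)\}$. A nonzero word with $\epsilon+i=k$ contributes all functions of the following data: the set $\tau[k]$, together with $\tau(1)$ if $\epsilon=1$, and with $\tau(m)$ if $\epsilon'=1$.

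Let $V_0$ be the space of functions of $(\tau(1),\tau(m))$. It is contributed by $p_2ab^{m-2}\omega$, and contains the contributions with $k\leq1$ or $k\geq m-1$. For $2\leq k\leq m-2$, let $V_k\supset V_0$ be the space of functions of $(\tau(1),\tau[k],\tau(m))$. Then
$$
\dim V_0=m(m-1),\qquad\dim V_k=m(m-1)\binom{m-2}{k-1}=k(m-k)\binom mk .
$$
The sum of the $V_k/V_0$ is direct. Indeed, suppose $\sum g_k\in V_0$ with $g_k\in V_k$. Exchanging the positions $k$ and $k+1$ affects only $g_k$, so $g_k$ is invariant under this exchange. It is then independent of $\tau[k]$. Therefore
$$
\dim\sum_kV_k=m(m-1)\big(2^{m-2}-m+2\big).
$$

The whole of $V_k$ is contributed by $u\alpha a^{k-1}b^{m-k-1}\omega$, unless this product vanishes. By \eqref{word}, it vanishes exactly when $m-k-2=\binom{k-1}2$, that is, $n=\binom k2+4$. In this case $V_k$ is replaced by a space spanned by $V_0$, by functions of $(\tau(1),\tau[k])$ and by functions of $(\tau[k],\tau(m))$. Its dimension is at most
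$$
m(m-1)+m\binom mk\leq(m+2)\binom mk .
$$
For $k\geq4$ we have $m-k\geq5$, so $k(m-k)>m+2$ and this space is smaller than $V_k$. The formula follows.

If $c_n(A)$ were P-recursive, so would be $\varepsilon_n$. But a P-recursive sequence with arbitrarily long runs of zeros is eventually zero, since the leading coefficient of its recurrence has finitely many roots.
\end{proof}

\begin{rem}
By Lemma \ref{schur}, the relatively free algebra of rank $11$ in the variety generated by $A$ has an irrational multigraded Hilbert series.
\end{rem}

\subsection{Vector fields on a curve}
Let $W_1$ be the Lie algebra of polynomial vector fields on the line. Molev \cite{Mol} proved that its multilinear operations of degree $n$ form an $S_n$-module isomorphic to the space of $S_n$-harmonic polynomials of degree $n-1$. Thus $c_n(W_1)$ is the coefficient of $q^{n-1}$ in $\prod_{k=1}^n(1-q^k)/(1-q)$. The following is a direct consequence.

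\begin{prop}\label{witt}
The codimension sequence of the Lie algebra of vector fields on a smooth affine curve is not P-recursive.
\end{prop}

\begin{proof}
Multilinear identities are tested on finite jets at a point, so the algebra has the same codimensions as $W_1$. Put $\phi(q)=\prod_{k\geq1}(1-q^k)$ and $x=q(1-q)$. Molev's formula says that $c_n$ is the residue of $\phi(q)\,x^{-n}dq$ at $q=0$. Hence
$$
\sum_{n\geq1}c_n\,x^{n-1}=\frac{\phi(q)}{1-2q}.
$$
If the left-hand side were D-finite in $x$, then $\phi$ would be D-finite in $q$. This is impossible, because $\phi$ has the unit circle as a natural boundary, whereas a D-finite function has finitely many singular points.
\end{proof}

\end{document}
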